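\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tW}{\widetilde W}
\newcommand{\ts}{\tilde s}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title[The $t$-PushTASEP and Macdonald--Koornwinder polynomials]
{The inhomogeneous $t$-PushTASEP for all root systems and
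Macdonald--Koornwinder polynomials at $q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayyer, Martin and Williams expressed the stationary distribution of the
inhomogeneous multispecies $t$-PushTASEP on a ring through Macdonald
polynomials of type $A$ at $q=1$. We extend their process and their theorem
to the Macdonald polynomials of every irreducible root system, and to the
Koornwinder polynomials. In the Koornwinder case we obtain a multispecies
$t$-PushTASEP on an interval, with arbitrary positive site parameters and four
boundary parameters, whose stationary weights are the open boundary ASEP
polynomials. The proof is the same in all types, and rests on writing a jump
of the process as an infinite product in an affine Hecke algebra. We also show
that the restriction to $q=1$ is needed: for $0<q<1$, no jump rates of bounded
degree in the site parameters produce these weights for all particle contents.
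\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Macdonald polynomials occur as partition functions of exclusion processes.
Cantini, de Gier and Wheeler \cite{CdGW15} proved this for the multispecies
ASEP on a ring. Its stationary weights are the \emph{ASEP polynomials}
$F_\eta$ (see also \cite{CMW22}), whose sum is the Macdonald polynomial
$P_\lambda$. Cantini \cite{Can17} and Cantini, Garbali, de Gier and Wheeler
\cite{CGdGW16} proved the corresponding statement on an interval. There the
weights are the \emph{open boundary ASEP polynomials} \cite{CMW23}, and their
sum is a Koornwinder polynomial. In both cases $q$ and all the variables $x_j$
are set to $1$.

On the ring, Ayyer, Martin and Williams \cite[Theorem 1.1]{AMW25} restored the
variables. They showed that $F_\eta(x;1,t)/P_\lambda(x;1,t)$ is the stationary
distribution of the \emph{$t$-PushTASEP}, in which a bell of rate $1/x_j$
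starts a cascade of pushes from site $j$. The case $t=0$ is studied in
\cite{AM23}, and Aggarwal, Nicoletti and Petrov \cite{ANP23} independently
described the stationary distribution by vertex models. Since then, Ayyer and
Kuniba have expressed the generator through transfer matrices \cite{AK25} and
have treated sites of higher capacity \cite{AK26}. Ben Dali and Williams
\cite{BDW26} have extended the theorem to interpolation Macdonald polynomials.
All of these results are in type $A$.

Macdonald polynomials exist for every root system, and one may ask whether the
$t$-PushTASEP does too. The closest earlier result is due to Defant
\cite{Def24}. His \emph{stoned} exclusion processes have the open boundary
ASEP polynomials as stationary weights, on a state space enlarged by a second
system of particles. He remarks in \cite[Section 1]{Def24} that no adaptation
of the $t$-PushTASEP to open boundaries is known. We give one here, as a case
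of a construction that works for all root systems; see
Theorems~\ref{thm:main} and~\ref{thm:open}.

Our starting point is that one lap of the active particle round the ring is a
translation in the affine Hecke algebra. A complete jump is therefore the
limit of the powers of a translation, and this makes sense in any type. We
prove that the resulting generator is intertwined by the $R$-matrices, and
deduce the stationary distribution for all contents at once. Multiline
diagrams are not used.

Several ingredients are borrowed. Hecke algebra elements are treated as Markov
operators by Bufetov \cite{Buf20}. Random walks along a ray through an affine
arrangement are Defant's random billiards \cite{Def24}, which build on Lam
\cite{Lam15}. The exchange relations are those of
\cite{CdGW15,Can17,CGdGW16}, and the use of $R$-matrices to find the
stationary distribution of a PushTASEP goes back to \cite{ANP23,AK25}. Our
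bells are indexed by minuscule or quasi-minuscule weights, as are the terms of
Macdonald's difference operators \cite{Mac00}.

\subsection{Definition of the $t$-PushTASEP with open boundaries}
\label{sec:open}

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition with largest part
$s\geq1$. A configuration $\eta$ is a signed permutation of $\lambda$, and
$\eta_j$ is the species at site $j$. Larger species are \emph{stronger}. The
parameters are
\[
x_1,\dots,x_n>0,\qquad t,t_0,t_n\in[0,1),\qquad \rho_0,\rho_n\geq0 .
\]
Each site $j$ has four exponential bells:
\[
\begin{array}{|c|c|c|}
\hline
\text{rate}&\text{initial direction}&\text{species left at $j$}\\ \hline
1/x_j&\text{right}&-s\\
x_j&\text{left}&+s\\
\rho_0\,t^{j-1}&\text{right}&+s\\
\rho_n\,t^{n-j}&\text{left}&-s\\ \hline
\end{array}
\]
When a bell rings, the particle at $j$ is lifted and becomes \emph{active}.
It sets off in the given direction, ignores site $j$ from then on, and obeys
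two rules.
\begin{itemize}
\item Suppose it meets a weaker particle while moving right, or a stronger one
while moving left. With probability $1-t$ it takes that particle's place, and
the displaced particle becomes active and continues in the same direction. In
all other cases it moves on.
\item At an end of the interval it turns round, and its species $a$ becomes
$-a$. There are two exceptions. At the right end, a species $a>0$ is kept with
probability $1-t_n$. At the left end, a species $a<0$ is kept with probability
$1-t_0$.
\end{itemize}
Eventually the active particle has species $-s$ and is moving right, or has
species $s$ and is moving left. It can then displace nothing more. It is
removed, and site $j$ is filled as in the table. The whole transition takes no
time.

The last two bells act as reservoirs. For example, the third describes a
particle of species $s$ that enters from the left and passes each site with
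probability $t$ before it settles.

\subsection{Definition of the $t$-PushTASEP for a root system}
\label{sec:general}

Let $R$ be a reduced irreducible root system in a Euclidean space $V$, with
simple roots $\alpha_1,\dots,\alpha_r$, Weyl group $W$ and weight lattice $X$.
If there is only one root length, all roots count as short. Let $\varphi$ be
either the highest root or the highest short root. Put
$\alpha_0=-\varphi$, $I=\{0,\dots,r\}$, and
\[
a_i(v)=\ip{\alpha_i}{v}+\delta_{i,0},\qquad
\cA=\{v\in V: a_i(v)>0\text{ for all }i\in I\}.
\]
The reflections $\ts_i$ in the walls $\{a_i=0\}$ of the alcove $\cA$ generate
an affine Weyl group $\tW$. We write $s_\gamma$ for the linear reflection
along a vector $\gamma$, and $s_i=s_{\alpha_i}$.

We choose parameters $t_i\in[0,1)$ for $i\in I$, a $W$-orbit $\cO\subset X$,
and rates $w_\nu$ for $\nu\in\cO$, in one of three ways.
\begin{enumerate}
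\item[(M)] The parameter $t_i$ depends only on the length of $\alpha_i$. The
orbit $\cO$ is that of a nonzero minuscule weight, and $w_\nu=0$.
\item[(Q)] The parameter $t_i$ depends only on the length of $\alpha_i$, and
equals $t_*$ for short roots. The orbit $\cO$ is the set of short roots. Let
$\chi$ be the multiplicative character of the root lattice with
$\chi(\alpha_i)=t_i$ for $i\geq1$, and let $u=t_0\chi(\varphi)$. Then
\[
w_\nu=\frac{1-t_*}{t_*-u}\,\chi(-\nu)\,u^{[\nu>0]},
\]
where $[\nu>0]$ is $1$ for positive roots and $0$ for negative ones.
\item[(K)] $R=C_n$, $X=\ZZ^n$, $\varphi=2\ve_1$ and $t_1=\dots=t_{n-1}=t$. The
orbit is $\cO=\{\pm\ve_j\}$, with $w_{\ve_j}=\rho_0t^{j-1}$ and
$w_{-\ve_j}=\rho_nt^{n-j}$, where $\rho_0,\rho_n\geq0$.
\end{enumerate}
Case (Q) is available for every $(R,\varphi)$. Lemma~\ref{lem:rates} shows
that its rates are finite and nonnegative, also when some $t_i$ vanish. In
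case (K) we put
\begin{equation}\label{eq:kappa}
\kappa_0=\rho_0-t_0t^{n-1}\rho_n,\qquad \kappa_n=\rho_n-t_nt^{n-1}\rho_0 .
\end{equation}
For all other $i$, and in the other two cases, $\kappa_i=0$. A reflecting
hyperplane $H$ of $\tW$ is the image of some wall $\{a_i=0\}$, and we give it
the parameter $t_H=t_i$. Finally, fix a homomorphism $\mu\mapsto x^\mu$ from
$X$ to the positive reals.

\begin{defn}\label{def:process}
Let $\lambda\in X$ be dominant, $\eta\in W\lambda$ and $0\neq\nu\in X$. The
\emph{$\nu$-cascade} changes $\eta$ as follows. Follow the ray in direction
$-\nu$ from a generic point of $\cA$. At each reflecting hyperplane $H$ that
it crosses, let $\gamma$ be the root normal to $H$ with $\ip{\gamma}{\nu}>0$.
If $\ip{\eta}{\gamma}>0$, replace $\eta$ by $s_\gamma\eta$ with probability
$1-t_H$. We call such a replacement a \emph{push}.

The \emph{$t$-PushTASEP with content $\lambda$} is the Markov process on
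$W\lambda$ with two bells for each $\nu\in\cO$. The first has rate $x^{-\nu}$
and applies the $\nu$-cascade. The second has rate $w_\nu$ and applies the
$\nu$-cascade followed by $s_\nu$.
\end{defn}

A push strictly decreases $\ip{\eta}{\nu}$, so a cascade has finitely many
pushes. In Section~\ref{sec:basic} we check that its law does not depend on
the generic point. We also check that case (M) with $R=A_{n-1}$ and
$\cO=\{\ve_j\}$ is the process of \cite{AMW25}, and that case (K) is the
process of Section~\ref{sec:open}.

\subsection{Main results}

Let $P_\lambda(x;q)$ be the Macdonald polynomial attached to $(R,\varphi)$ and
the $t_i$, or the Koornwinder polynomial in case (K). Let $F_\eta(x;q)$, for
$\eta\in W\lambda$, be the ASEP polynomials of Definition~\ref{def:F}. Our
cases cover all three families of Macdonald's theory \cite[\S1.4]{Mac03}.

\begin{thm}\label{thm:main}
In each of the cases \textup{(M)}, \textup{(Q)}, \textup{(K)}, and for every
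dominant $\lambda$, the $t$-PushTASEP with content $\lambda$ is irreducible.
Its stationary distribution is
\[
\pi_\lambda(\eta)=\frac{F_\eta(x;1)}{P_\lambda(x;1)},\qquad \eta\in W\lambda .
\]
\end{thm}

The right side is a rational function of $x$ and the parameters. If some $t_i$
is $0$, or if the denominator vanishes, it is evaluated by continuity; the
existence of the limit is part of the theorem. On the ring,
Theorem~\ref{thm:main} is \cite[Theorem 1.1]{AMW25}. Case (K) reads as
follows.

\begin{thm}\label{thm:open}
The stationary weights of the process of Section~\ref{sec:open} are the open
boundary ASEP polynomials at $q=1$. Their sum is the Koornwinder polynomial
$P_\lambda(x_1,\dots,x_n;a,b,c,d;1,t)$, where
\[
ac=-t_0,\qquad a+c=-\kappa_0,\qquad bd=-t_n,\qquad b+d=-\kappa_n .
\]
\end{thm}

\begin{eg}
Take $\lambda=(1,1)$ and $\rho_0=\rho_2=0$, and put
$C=(1-t)/(1-tt_0t_2)$. The weights are
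\[
\begin{array}{|c|c|c|c|c|}
\hline
\eta&(1,1)&(1,-1)&(-1,1)&(-1,-1)\\ \hline
F_\eta&x_1x_2+t_0C&x_1/x_2+t_0t_2C&x_2/x_1+C&1/(x_1x_2)+t_2C\\ \hline
\end{array}
\]
\end{eg}

\begin{eg}
Take $\lambda=(1,0,\dots,0)$. The outcome of each bell is then independent of
the current state, and one reads off
\[
F_{\ve_j}=x_j+\rho_0t^{j-1},\qquad F_{-\ve_j}=x_j^{-1}+\rho_nt^{n-j}.
\]
By rationality these formulas hold for all real $\rho_0,\rho_n$. If
$\rho_0<0$ or $\rho_n<0$, the weights take both signs at some positive $x$.
The map \eqref{eq:kappa} is a bijection of $\RR^2$. So, for given
$t,t_0,t_n\in[0,1)$, Theorem~\ref{thm:open} covers exactly those real
$\kappa_0,\kappa_n$ for which $F_\eta/P_\lambda$ is a probability distribution
for all $\lambda$ and all positive $x$.
\end{eg}

The proof has two further consequences. The first extends the symmetry theorem
of \cite{AMW25}.

\begin{cor}\label{cor:sym}
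Let $J\subseteq\{1,\dots,r\}$ and $W_J=\langle s_i:i\in J\rangle$.
\begin{enumerate}
\item The stationary expectation of a $W_J$-invariant observable is a
$W_J$-invariant function of $x$.
\item If $\kappa_i=0$ and $x^{\alpha_i}=t_i$ for all $i\in J$, then the
$W_J$-orbit of the configuration is itself a Markov process.
\end{enumerate}
\end{cor}

On the interval, (1) says that the law of the first $k$ sites does not change
when $x_{k+1},\dots,x_n$ are permuted or inverted. Part (2) merges blocks of
sites whose parameters are in geometric progression. This gives open systems
with arbitrary site capacities, whose stationary weights are sums of the
$F_\eta$. On the ring the same substitution appears in \cite{AK26}.

One would like Theorem~\ref{thm:main} for general $q$, with the same bells and
with cascades that may depend on $q$ and $\lambda$. This is impossible, even
if we allow any finite set of monomials as bell rates.

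\begin{thm}\label{thm:q}
Let $q$ and all $t_i$ lie in $(0,1)$. In case \textup{(K)}, assume also that
$|\kappa_i|<1-t_i$. Let $S\subset X$ be finite, and let $Q(x)$ be a matrix
indexed by $W\lambda$ whose entries are real linear combinations of the
$x^\mu$ with $\mu\in S$. Suppose that, for all positive $x$ in a nonempty open
set, $Q(x)$ is an irreducible Markov generator with stationary distribution
proportional to $(F_\eta(x;q))_\eta$. Then
\[
\diam(W\lambda)\leq(|W\lambda|-1)\diam S .
\]
In particular, a given $S$ serves only finitely many $\lambda$.
\end{thm}

This applies in particular to the ring. It makes no claim about chains on
larger state spaces, or about rates whose degree grows with $\lambda$.

Section~\ref{sec:basic} relates cascades to the affine Hecke algebra, and
Section~\ref{sec:poly} recalls the polynomials. Section~\ref{sec:inter} proves
the intertwining relation, which is the main step. We deduce
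Theorem~\ref{thm:main} and Corollary~\ref{cor:sym} in
Section~\ref{sec:proof}, and prove Theorem~\ref{thm:q} in
Section~\ref{sec:q}.

\section{Basic properties of the $t$-PushTASEP}\label{sec:basic}

Matrices are indexed by $W\lambda$. Measures are row vectors, functions are
column vectors, and $\one$ is the constant function $1$.

\subsection{Cascades and the Hecke algebra}

For $i\in I$ define a stochastic matrix $\sigma_i$ as follows. If
$\ip{\eta}{\alpha_i}\leq0$, it sends $\eta$ to $s_i\eta$. Otherwise it sends
$\eta$ to $s_i\eta$ with probability $t_i$, and fixes $\eta$ with probability
$1-t_i$. A check on each pair $\{\eta,s_i\eta\}$ gives
\begin{equation}\label{eq:quad}
\sigma_i^2=(1-t_i)\sigma_i+t_i .
\end{equation}
The $\sigma_i$ also satisfy the braid relations of $\tW$. This is standard,
and is derived in Lemma~\ref{lem:quotient} without using the present section.
So for $g\in\tW$ we may put $\sigma_g=\sigma_{i_1}\cdots\sigma_{i_l}$, where
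$g=\ts_{i_1}\cdots\ts_{i_l}$ is any reduced word.

Fix $m>0$ such that the translations by $mX$ belong to $\tW$. For
$0\neq\nu\in X$, let $\tau_\nu$ be the translation by $-m\nu$, and let
$Y_\nu=\sigma_{\tau_\nu}$. Given a reduced word
$\tau_\nu=\ts_{i_1}\cdots\ts_{i_l}$, put
\begin{equation}\label{eq:gamma}
b_k=a_{i_k}\circ\ts_{i_{k-1}}\cdots\ts_{i_1},\qquad
\gamma_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}.
\end{equation}
The affine function $b_k$ has gradient $\gamma_k$. It is positive on $\cA$ and
negative on $\cA-m\nu$, and the hyperplanes $\{b_k=0\}$ are exactly those that
separate these two alcoves. Hence
\begin{equation}\label{eq:roots}
\{\gamma_1,\dots,\gamma_l\}=\{\gamma\in R:\ip{\gamma}{\nu}>0\}
\end{equation}
as sets. Let
\[
Z_\nu=\{\eta\in W\lambda:\ip{\eta}{\gamma}\leq0
\text{ for all $\gamma\in R$ with }\ip{\gamma}{\nu}>0\}.
\]
If $\nu$ is regular, then $Z_\nu$ is the single point of $W\lambda$ in the
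closed chamber containing $-\nu$.

\begin{lem}\label{lem:cascade}
The transition matrix of the $\nu$-cascade is
$B_\nu=\lim_{N\to\infty}Y_\nu^N$. Its rows are supported on $Z_\nu$, and it is
continuous in the parameters $t_i\in[0,1)$.
\end{lem}

\begin{proof}
Let $p$ be the starting point of the ray. The alcoves met between $p$ and
$p-m\nu$ determine a reduced word for $\tau_\nu$. The $k$th hyperplane crossed
is $\{b_k=0\}$, with root $\gamma_k$ and parameter $t_{i_k}$. This sequence of
roots and parameters then repeats periodically.

Let $\eta^0,\dots,\eta^l$ be a trajectory of
$\sigma_{i_1},\dots,\sigma_{i_l}$, and put
$\zeta^k=s_{i_1}\cdots s_{i_k}\eta^k$. Then
$\ip{\eta^{k-1}}{\alpha_{i_k}}=\ip{\zeta^{k-1}}{\gamma_k}$. If this number is
positive, then with probability $1-t_{i_k}$ we have $\eta^k=\eta^{k-1}$, which
means $\zeta^k=s_{\gamma_k}\zeta^{k-1}$. In all other cases
$\eta^k=s_{i_k}\eta^{k-1}$, which means $\zeta^k=\zeta^{k-1}$. So $(\zeta^k)$
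performs one period of the cascade. A translation has trivial linear part, so
$\zeta^l=\eta^l$. Thus one period has matrix $Y_\nu$.

Pushes decrease $\ip{\eta}{\nu}$, so $Y_\nu$ is triangular. The states of
$Z_\nu$ are absorbing. By \eqref{eq:roots}, the diagonal entry at any other
state is a nonempty product of parameters $t_i$, and so is less than $1$.
Hence $Y_\nu^N$ converges to the matrix of absorption probabilities. These are
rational in the $t_i$, without poles for $t_i\in[0,1)$.
\end{proof}

For $\gamma$ proportional to a root, let $\Pi_\gamma$ be the permutation
matrix of $s_\gamma$. The generator of the process is
\begin{equation}\label{eq:Q}
Q(x)=\sum_{\nu\in\cO}\bigl(x^{-\nu}(B_\nu-1)+w_\nu(A_\nu-1)\bigr),
\qquad A_\nu=B_\nu\Pi_\nu .
\end{equation}
In case (M), everything involving $A_\nu$ is omitted, here and below.

\subsection{The ring and the interval}\label{sec:identify}

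For $R=A_{n-1}$ the alcove is $p_1>\dots>p_n>p_1-1$. Take $\nu=\ve_j$. As
$p_j$ decreases, the ray meets the roots $\ve_j-\ve_k$ in the cyclic order
$k=j+1,\dots,n,1,\dots,j-1$, repeatedly. Regard $\eta_j$ as the species of the
active particle. It is exchanged with each weaker particle that it meets with
probability $1-t$, until it is of the weakest species. This is the rule of
\cite[Section 2.1]{AMW25}. Using the weight lattice imposes
$x_1\cdots x_n=1$, which only rescales time.

In case (K) the alcove is $\frac12>p_1>\dots>p_n>0$. The hyperplanes
$v_j\pm v_k\in\ZZ$, $v_j\in\ZZ$ and $v_j\in\ZZ+\frac12$ have parameters $t$,
$t_n$ and $t_0$ respectively. For $\nu=\ve_j$, the ray meets the following
roots, periodically:
\[
\ve_j-\ve_{j+1},\dots,\ve_j-\ve_n,\quad 2\ve_j,\quad
\ve_j+\ve_n,\dots,\ve_j+\ve_1,\quad 2\ve_j,\quad
\ve_j-\ve_1,\dots,\ve_j-\ve_{j-1}.
\]
The middle block omits $\ve_j+\ve_j$. The first $2\ve_j$ has parameter $t_n$
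and the second has parameter $t_0$. In the middle block, regard the active
particle as moving left with species $-\eta_j$. In the two outer blocks,
regard it as moving right with species $\eta_j$. A push at $\ve_j\pm\ve_k$ is
then a displacement at site $k$, and a push at $2\ve_j$ is a turn at which the
species is kept. Also $Z_{\ve_j}=\{\eta:\eta_j=-s\}$, and $s_{\ve_j}$ changes
the final $-s$ to $+s$. This gives the first and third bells of
Section~\ref{sec:open}. For $\nu=-\ve_j$ the list is reversed and negated,
which gives the other two. So Theorem~\ref{thm:open} is case (K) of
Theorem~\ref{thm:main}.

\subsection{Relations between the bells}

We write $[M,N]=MN-NM$.

\begin{lem}\label{lem:relations}
Let $\nu\in\cO$, $i\in I$ and $\nu'=s_i\nu$.
\begin{enumerate}
\item If $\ip{\nu}{\alpha_i}\geq0$, then $B_\nu\sigma_i=\sigma_iB_{\nu'}$.
\item If $\ip{\nu}{\alpha_i}=0$, then $[A_\nu,\sigma_i]=0$.
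\item If $\ip{\nu}{\alpha_i}>0$, then
$[A_\nu,\sigma_i]=-t_i[A_{\nu'},\sigma_i]$.
\item If $\ip{\nu}{\alpha_i}>0$ and $\nu'=-\nu$, then
$[A_{\nu'},\sigma_i]=B_{\nu'}-B_\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g=\tau_\nu^N$ and $g'=\tau_{\nu'}^N$, so that $g\ts_i=\ts_ig'$.
Translations by vectors in the same $W$-orbit have the same length, so
$\ell(g)=\ell(g')$. If $\ip{\nu}{\alpha_i}\geq0$, then $a_i$ is positive on
$g'\cA=\cA-Nm\nu'$. Hence $\ell(\ts_ig')=\ell(g')+1$, and so also
$\ell(g\ts_i)=\ell(g)+1$. Therefore $\sigma_g\sigma_i=\sigma_i\sigma_{g'}$.
Lengths add under powers of a translation, so $\sigma_g=Y_\nu^N$ and
$\sigma_{g'}=Y_{\nu'}^N$. Letting $N\to\infty$ gives (1). If
$\ip{\nu}{\alpha_i}=0$, then $\Pi_\nu$ commutes with $\sigma_i$, and (2)
follows from (1).

Now let $\ip{\nu}{\alpha_i}>0$. The rows of $B_\nu$ are supported on $Z_\nu$,
and those of $A_{\nu'}$ on $s_{\nu'}Z_{\nu'}=Z_{-\nu'}$. On both sets
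$\ip{\eta}{\alpha_i}\leq0$, so $\sigma_i$ acts there as $s_i$. Together with
(1), this gives
\begin{equation}\label{eq:deterministic}
\sigma_iB_{\nu'}=B_\nu\sigma_i=B_\nu\Pi_{\alpha_i},\qquad
A_{\nu'}\sigma_i=A_{\nu'}\Pi_{\alpha_i}.
\end{equation}
It follows that
$\sigma_iA_{\nu'}\sigma_i=B_\nu\Pi_{\alpha_i}\Pi_{\nu'}\Pi_{\alpha_i}=A_\nu$.
By \eqref{eq:quad},
\[
[A_\nu,\sigma_i]=\sigma_iA_{\nu'}\sigma_i^2-\sigma_i^2A_{\nu'}\sigma_i
=t_i(\sigma_iA_{\nu'}-A_{\nu'}\sigma_i),
\]
which is (3). If $\nu'=-\nu$, then $\Pi_{\nu'}=\Pi_{\alpha_i}$. In that case
\eqref{eq:deterministic} gives $A_{\nu'}\sigma_i=B_{\nu'}$ and
$\sigma_iA_{\nu'}=B_\nu$, which proves (4).
\end{proof}

\subsection{The constant rates}

Put $c_i=1-t_i$ in case (Q), and $c_i=\kappa_i$ in cases (M) and (K).

\begin{lem}\label{lem:rates}
The rates $w_\nu$ are nonnegative and continuous for $t_i\in[0,1)$. If
$\nu\in\cO$, $i\in I$ and $\ip{\nu}{\alpha_i}>0$, then
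\begin{equation}\label{eq:w}
w_{s_i\nu}-t_iw_\nu=
\begin{cases}c_i&\text{if }s_i\nu=-\nu,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Case (M) is trivial. In case (K), equation \eqref{eq:w} is clear for $0<i<n$,
and is \eqref{eq:kappa} for $i=0,n$.

Consider case (Q). We can write $-\nu=\sum_{i\in I}n_i\alpha_i$ with integers
$n_i\geq0$ and $n_0=[\nu>0]$, because $\varphi-\nu$ is a nonnegative integer
combination of simple roots. Then $\chi(-\nu)u^{[\nu>0]}=\prod_it_i^{n_i}$.
A short root is not an integer combination of long roots, so $t_*$ divides
this monomial. The product of the monomials for $\nu$ and $-\nu$ is $u$, so
$t_*^2$ divides $u$. Thus $w_\nu$ is a monomial times $(1-t_*)/(1-u/t_*)$,
where $u/t_*$ is a nonconstant monomial. This proves the first claim, and we
may assume that all $t_i>0$.

Suppose $\nu\neq\alpha_i$, so that $s_i\nu=\nu-\alpha_i$. If $i\geq1$, the
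roots $\nu$ and $s_i\nu$ have the same sign, so $w_{s_i\nu}=t_iw_\nu$. If
$i=0$, then $\ip{\nu}{\varphi}<0<\ip{s_0\nu}{\varphi}$. Hence $\nu$ is
negative, $s_0\nu=\nu+\varphi$ is positive, and
$w_{s_0\nu}=u\chi(-\varphi)w_\nu=t_0w_\nu$.

Suppose $\nu=\alpha_i$, so that $t_i=t_*$. For every such $i\in I$, the
monomials attached to $-\alpha_i$ and $\alpha_i$ are $t_*$ and $u/t_*$. Hence
$w_{-\alpha_i}-t_iw_{\alpha_i}=1-t_*$.
\end{proof}

\section{Background on Macdonald--Koornwinder and ASEP polynomials}
\label{sec:poly}

\subsection{Macdonald--Koornwinder polynomials}

To begin with, $q$, $t_i$ and, in case (K), $\kappa_0,\kappa_n$ are generic.
We work with Laurent polynomials, that is, with linear combinations of the
$x^\mu$ for $\mu\in X$. Put $z_i=x^{\alpha_i}$ for $i\geq1$ and
$z_0=qx^{\alpha_0}$. Let $\ts_i$ act by
$\ts_ix^\mu=x^\mu z_i^{-\ip{\mu}{\alpha_i^\vee}}$. The Demazure--Lusztig
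operators, or Noumi's operators in case (K), are
\begin{equation}\label{eq:T}
T_i=t_i+\frac{d_i(z_i)}{1-z_i}\,(\ts_i-1),\qquad
d_i(z)=1+\kappa_iz^{1/2}-t_iz .
\end{equation}
Square roots occur only in case (K), where $z_0^{1/2}=q^{1/2}/x_1$ and
$z_n^{1/2}=x_n$. The Koornwinder parameters are defined by
$d_0(z_0)=(1-a/x_1)(1-c/x_1)$ and $d_n(z_n)=(1-bx_n)(1-dx_n)$.

Let $\cP_{\leq\lambda}$ be the span of the $x^\mu$ with
$\mu\in X\cap\conv(W\lambda)$. Let $\cP_{<\lambda}$ be the span of those among
them with $\mu\notin W\lambda$. Let $\cE_\lambda$ be the span of the monic
nonsymmetric Macdonald or Koornwinder polynomials $E_\eta$ with
$\eta\in W\lambda$. We use the following known facts.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item The $T_i$ satisfy the braid relations of $\tW$, and
$(T_i-t_i)(T_i+1)=0$.
\item The space $\cE_\lambda$ is stable under every $T_i$, $i\in I$, and lies
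in $\cP_{\leq\lambda}$. Modulo $\cP_{<\lambda}$, the $E_\eta$ are related to
the $x^\eta$ by a unitriangular matrix.
\item The symmetric polynomial $P_\lambda$ lies in $\cE_\lambda$, and is
congruent to $\sum_{\eta\in W\lambda}x^\eta$ modulo $\cP_{<\lambda}$.
\item The coefficients of $E_\eta$ have no poles for $0<q\leq1$, $0<t_i<1$ and
real $\kappa_i$.
\end{enumerate}
\end{thm}

For (1)--(3) see \cite[\S\S4.3, 5.2--5.4, 5.7]{Mac03}, and also \cite{Sah99}
for case (K). Part (4) can be read from the alcove walk formulas of
\cite{RY11} and \cite[Theorem 3.13]{OS18}. Up to monomials, their denominators
are products of factors $1-q^kM$, where $k>0$ and $M$ is a nonempty product of
positive powers of the $t_i$.

\subsection{ASEP polynomials and the exchange relations}

\begin{defn}\label{def:F}
For $\eta\in W\lambda$, the \emph{ASEP polynomial} $F_\eta$ is the unique
element of $\cE_\lambda$ congruent to $x^\eta$ modulo $\cP_{<\lambda}$. We
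write $F$ for the row vector $(F_\eta)_{\eta\in W\lambda}$.
\end{defn}

By Theorem~\ref{thm:known}, we have $F\one=P_\lambda$, and $F$ can be
specialised to any $0<q\leq1$ and $0<t_i<1$.

Put $S_i=T_i+1-t_i=t_iT_i^{-1}$. Let $\sigma_i^q=\sigma_i$ for $i\geq1$. Let
$\sigma_0^q$ be obtained from $\sigma_0$ by multiplying each entry
$(s_0\eta,\eta)$ by $q^{\ip{\eta}{\varphi^\vee}}$.

\begin{lem}\label{lem:quotient}
We have $S_iF=F\sigma_i^q$ for all $i\in I$. The matrices $\sigma_i$ satisfy
the braid relations.
\end{lem}

\begin{proof}
Let $\mu\in X$ and $k=\ip{\mu}{\alpha_i^\vee}$. Then
\[
S_ix^\mu=x^\mu\Bigl(1+d_i(z_i)\,\frac{z_i^{-k}-1}{1-z_i}\Bigr).
\]
All exponents on the right lie on the segment from $\mu$ to $s_i\mu$. The
terms at its endpoints are $(1-t_i)x^\mu+\ts_ix^\mu$ if $k>0$, $x^\mu$ if
$k=0$, and $t_i\,\ts_ix^\mu$ if $k<0$. The points of $W\lambda$ are the
vertices of $\conv(W\lambda)$. So $S_i$ preserves $\cP_{\leq\lambda}$ and
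$\cP_{<\lambda}$, and on the quotient
$S_ix^\eta=\sum_\zeta x^\zeta\sigma_i^q(\zeta,\eta)$. By
Theorem~\ref{thm:known}(2), the projection from $\cE_\lambda$ to the quotient
is an isomorphism commuting with $S_i$. This gives the first claim.

The $S_i$ satisfy the braid relations, so their matrices $\sigma_i^q$ do too.
These relations are polynomial in the $t_i$ and $q^{\pm1}$, so we may put
$q=1$ and take any $t_i\in[0,1)$.
\end{proof}

In particular, $T_iF_\eta=F_{s_i\eta}$ when $i\geq1$ and
$\ip{\eta}{\alpha_i}>0$. In type $A$ also $F_\lambda=E_\lambda$, so the
$F_\eta$ are the polynomials used in \cite{AMW25}. In case (K),
Lemma~\ref{lem:quotient} gives the $q$KZ relations that define the open
boundary ASEP polynomials \cite{CGdGW16,CMW23}.

Solving $S_iF=F\sigma_i^q$ for $\ts_iF$ gives the \emph{exchange relations}
\begin{equation}\label{eq:exchange-q}
\ts_iF=F\,R_i^q(z_i),\qquad R_i^q(z)=1+\frac{1-z}{d_i(z)}\,(\sigma_i^q-1).
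\end{equation}
At $q=1$ we drop the superscript. With $(s_ix)^\mu=x^{s_i\mu}$, the relations
become
\begin{equation}\label{eq:exchange}
F(s_ix)=F(x)\,R_i(x^{\alpha_i}),\qquad i\in I .
\end{equation}

\section{The exchange relations at $q=1$}\label{sec:inter}

We show that right multiplication by the generator \eqref{eq:Q} preserves the
solutions of \eqref{eq:exchange}, and that a solution is determined by the sum
of its entries.

\begin{prop}\label{prop:inter}
For every $i\in I$, wherever $R_i(x^{\alpha_i})$ is defined,
\[
Q(x)\,R_i(x^{\alpha_i})=R_i(x^{\alpha_i})\,Q(s_ix).
\]
\end{prop}

\begin{proof}
By continuity we may assume $t_i>0$. Write $z=x^{\alpha_i}$,
$\sigma=\sigma_i$ and $\bar\sigma=\sigma-1+t_i=t_i\sigma^{-1}$. Then
\[
M:=d_i(z)R_i(z)=\sigma-z\bar\sigma+\kappa_iz^{1/2}.
\]
The scalar term $-\sum_\nu(x^{-\nu}+w_\nu)$ of $Q(x)$ is $W$-invariant, so it
cancels in $Q(x)M-MQ(s_ix)$. We split the remaining terms according to the
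orbits of $s_i$ on $\cO$. A fixed point contributes $0$, by
Lemma~\ref{lem:relations}(1) and (2).

Consider a pair $\nu$, $\nu'=s_i\nu$ with $k=\ip{\nu}{\alpha_i^\vee}>0$. By
the choice of $\cO$, one of the following holds:
\begin{enumerate}
\item[(i)] $\nu'\neq-\nu$, $k=1$ and $\kappa_i=0$;
\item[(ii)] $\nu=\alpha_i/2$ and $k=1$, in case (M) or (K);
\item[(iii)] $\nu=\alpha_i$, $k=2$ and $\kappa_i=0$, in case (Q).
\end{enumerate}
Put $B=B_\nu$ and $B'=B_{\nu'}$. Lemma~\ref{lem:relations}(1) says that
$B\sigma=\sigma B'$, and hence $B'\bar\sigma=\bar\sigma B$. Since
$\sigma-\bar\sigma=1-t_i$, we also get
\[
B\bar\sigma-\bar\sigma B'=B'\sigma-\sigma B=(1-t_i)(B'-B).
\]
As $x^{-\nu'}=z^kx^{-\nu}$, the contribution of $B$ and $B'$ is
\begin{align*}
\Delta_B&=x^{-\nu}\bigl((B+z^kB')M-M(z^kB+B')\bigr)\\
&=x^{-\nu}\bigl((1-t_i)(z-z^k)+\kappa_iz^{1/2}(1-z^k)\bigr)(B-B').
\end{align*}
In (i) this is $0$. In (ii) and (iii) we have $x^{-\nu}=z^{-k/2}$, and so
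$\Delta_B=c_i(1-z)(B-B')$.

The matrix $M$ is $(1-z)\sigma$ plus a scalar. By
Lemma~\ref{lem:relations}(3), the contribution of $A_\nu$ and $A_{\nu'}$ is
\[
\Delta_A=(1-z)\,[w_\nu A_\nu+w_{\nu'}A_{\nu'},\sigma]
=(1-z)(w_{\nu'}-t_iw_\nu)\,[A_{\nu'},\sigma].
\]
By \eqref{eq:w}, this is $0$ in (i). In (ii) and (iii) it equals
$c_i(1-z)(B'-B)$, by \eqref{eq:w} and Lemma~\ref{lem:relations}(4). Thus
$\Delta_A+\Delta_B=0$ in every case.
\end{proof}

\begin{lem}\label{lem:unique}
Let $G$ be a row vector of Laurent polynomials that satisfies
\eqref{eq:exchange}. If $G\one=0$, then $G=0$.
\end{lem}

\begin{proof}
Choose a regular $\nu\in X$ and a reduced word for $\tau_\nu$. Apply
\eqref{eq:exchange} along this word. Since $s_{i_1}\cdots s_{i_l}=1$, we get
\[
G(x)=G(x)K(x),\qquad K(x)=R_{i_1}(x^{\gamma_1})\cdots R_{i_l}(x^{\gamma_l}).
\]
By \eqref{eq:roots}, there are nonempty open sets of positive $x$ on which all
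the $x^{\gamma_k}$ are as small as we wish. As $R_i(0)=\sigma_i$, the matrix
$K(x)$ is then as close as we wish to $Y_\nu$.

The map $g\mapsto g(Y_\nu-1)$ is injective on $\{g:g\one=0\}$. Indeed,
$g=gY_\nu$ implies $g=gB_\nu$. All rows of $B_\nu$ are equal, because $Z_\nu$
is a single point, so $gB_\nu=0$. Injectivity is an open condition. Hence
$G(x)=0$ on a nonempty open set, and so $G=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Irreducibility}

The transition graph of $Q(x)$ is the same for all positive $x$. For each
$i\in I$ we can choose $x$ so that $R_i:=R_i(x^{\alpha_i})$ is defined and
equals $1+c(\sigma_i-1)$ with $c\neq0$.

We first show that all states are recurrent. Let $D$ be the set of recurrent
states, and let $\pi$ be a stationary measure of $Q(x)$ with support $D$. By
Proposition~\ref{prop:inter}, $\pi R_iQ(s_ix)=0$. A left null vector of a
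generator vanishes at the transient states. So $\pi R_i$ vanishes outside $D$,
and therefore so does $\pi\sigma_i$. Thus $D$ is closed under every
$\sigma_i$, and hence under $B_\nu$ for every nonzero $\nu\in X$. Each state
is the only point of $Z_\nu$ for some regular $\nu$. So $D=W\lambda$.

It follows that $U=\{f:Q(x)f=0\}$ is the space of functions that are constant
on the communicating classes. This space does not depend on $x$. By
Proposition~\ref{prop:inter} it is stable under $R_i$, and hence under
$\sigma_i$, for each $i$.

Take $\nu\in\cO$ and $f\in U$. The $\nu$-cascade occurs at a positive rate, so
it does not leave a class, and $B_\nu f=f$. Hence
$Y_\nu f=Y_\nu B_\nu f=B_\nu f=f$. Taking determinants on $U$ gives
\[
\prod_{k=1}^l\det(\sigma_{i_k}|_U)=1 .
\]
Every $i\in I$ occurs in this product, because $\tau_\nu$ has infinite order
and the proper parabolic subgroups of $\tW$ are finite. By \eqref{eq:quad},
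$\sigma_i$ is diagonalisable with eigenvalues in $\{1,-t_i\}$. Since $t_i<1$,
every $\sigma_i$ must be the identity on $U$. So $f(s_i\eta)=f(\eta)$ for all
$f\in U$, all $i$ and all $\eta$. Hence $U$ consists of the constants, and the
process is irreducible.

\subsection{The stationary distribution}

Suppose first that all $t_i>0$, and take $F$ at $q=1$. Put $G(x)=F(x)Q(x)$. By
\eqref{eq:exchange} and Proposition~\ref{prop:inter},
\[
G(s_ix)=F(x)R_i(x^{\alpha_i})Q(s_ix)=G(x)R_i(x^{\alpha_i}),\qquad i\in I .
\]
Also $G\one=0$, since $Q(x)$ is a generator. Lemma~\ref{lem:unique} gives
$F(x)Q(x)=0$. The process is irreducible and $F\one=P_\lambda$, so
\[
F_\eta(x;1)=P_\lambda(x;1)\,\pi_\lambda(\eta)\qquad\text{for all positive }x.
\]
This proves the theorem when all $t_i>0$ and $P_\lambda(x;1)\neq0$. Such
points are dense in the range of the parameters. On the whole range, the rates
are continuous by Lemmas~\ref{lem:cascade} and~\ref{lem:rates}, and the
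process is irreducible. So $\pi_\lambda$ is continuous there. This completes
the proof of Theorem~\ref{thm:main}, and by Section~\ref{sec:identify} also
that of Theorem~\ref{thm:open}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Let $f$ be a $W_J$-invariant function, and let $i\in J$. Then $\sigma_if=f$,
so $R_i(z)f=f$. By \eqref{eq:exchange}, $F(s_ix)f=F(x)f$. Dividing by the
symmetric polynomial $P_\lambda$, and using continuity, gives (1).

For (2), note that $R_i(t_i)=(\sigma_i+t_i)/(1+t_i)$ when $\kappa_i=0$. This
matrix has equal rows at $\eta$ and $s_i\eta$. Hence
\[
Q(x)f=Q(x)R_i(t_i)f=R_i(t_i)Q(s_ix)f
\]
is $s_i$-invariant. So $Q(x)$ preserves the $W_J$-invariant functions, which
means that the process lumps to the $W_J$-orbits.
\end{proof}

\section{Proof of Theorem~\ref{thm:q}}\label{sec:q}

At $q=1$ the distribution $\pi_\lambda$ depends only on the stabiliser of
$\lambda$, so for large $\lambda$ the $F_\eta$ have a large common factor.
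For $q<1$ there is no such factor.

\begin{prop}\label{prop:nozero}
For parameters as in Theorem~\ref{thm:q}, the polynomials $F_\eta(x;q)$,
$\eta\in W\lambda$, have no common zero in the torus
$\operatorname{Hom}(X,\CC^\times)$.
\end{prop}

\begin{proof}
Write $x^\mu=q^{\ip{\mu}{v}}$ with $v\in V\otimes\CC$, and regard $F$ as a
function of $v$. Then \eqref{eq:exchange-q} reads
\[
F(\ts_iv)=F(v)\,R_i^q\bigl(q^{a_i(v)}\bigr).
\]
The quadratic $1+\kappa_iy-t_iy^2$ is concave, and is positive at $y=\pm1$. So
its roots are real and lie outside the closed unit disc. Hence the matrix
above is finite when $a_i(\operatorname{Re}v)\geq0$. For such $v$, the
equation $F(v)=0$ implies $F(\ts_iv)=0$.

Suppose that $F(v)=0$. Choose a regular $\nu\in X$ whose closed chamber
contains $\operatorname{Re}v$, such that the numbers $\ip{\mu}{\nu}$ for
$\mu\in X\cap\conv(W\lambda)$ are distinct. Take a reduced word for
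$\tau_\nu$, with $b_k$ and $\gamma_k$ as in \eqref{eq:gamma}. We have
$b_k(0)\geq0$, because $0$ lies in the closure of $\cA$. We have
$\ip{\gamma_k}{\operatorname{Re}v}\geq0$ by \eqref{eq:roots}. So
$b_k(\operatorname{Re}v)\geq0$ for every $k$. By induction, $F$ vanishes at
$\ts_{i_k}\cdots\ts_{i_1}v$ for every $k$. For $k=l$ this point is $v+m\nu$.

The real part of $v+m\nu$ lies in the same closed chamber, so we can repeat
the argument. Write $F_\lambda=\sum_\mu f_\mu x^\mu$. We obtain
\[
\sum_\mu f_\mu\,q^{\ip{\mu}{v}}\bigl(q^{m\ip{\mu}{\nu}}\bigr)^N=0
\qquad\text{for all }N\geq0 .
\]
The numbers $q^{m\ip{\mu}{\nu}}$ are distinct, so every $f_\mu$ is $0$. This
contradicts $f_\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Let $N=|W\lambda|$, and let $M_\eta(x)$ be the principal minor of $-Q(x)$ with
row and column $\eta$ deleted. Its exponents lie in $(N-1)\conv S$. On the
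given open set, the Markov chain tree theorem shows that the $M_\eta$ are
positive and proportional to the stationary distribution. Hence
$M_\eta F_\zeta=M_\zeta F_\eta$ as Laurent polynomials.

By Proposition~\ref{prop:nozero} and the Nullstellensatz, there are Laurent
polynomials $h_\zeta$ with $\sum_\zeta h_\zeta F_\zeta=1$. Put
$h=\sum_\zeta h_\zeta M_\zeta$. Then $M_\eta=hF_\eta$ for every $\eta$, and so
\[
hP_\lambda=\sum_\eta M_\eta\neq0 .
\]
The Newton polytope of a product is the Minkowski sum of the Newton polytopes
of the factors, and that of $P_\lambda$ is $\conv(W\lambda)$. So a translate
of $\conv(W\lambda)$ lies in $(N-1)\conv S$. Comparing diameters gives the
inequality. The last claim follows from $N\leq|W|$.
\end{proof}

\begin{thebibliography}{CGdGW16}

\bibitem[AK25]{AK25}
A.~Ayyer and A.~Kuniba.
Multispecies inhomogeneous $t$-PushTASEP from antisymmetric fusion.
arXiv:2503.00829, 2025.

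\bibitem[AK26]{AK26}
A.~Ayyer and A.~Kuniba.
Multispecies inhomogeneous $t$-PushTASEP with general capacity.
arXiv:2602.17179, 2026.

\bibitem[AM23]{AM23}
A.~Ayyer and J.~B. Martin.
The inhomogeneous multispecies PushTASEP: Dynamics and symmetry.
arXiv:2310.09740, 2023.

\bibitem[AMW25]{AMW25}
A.~Ayyer, J.~Martin, and L.~Williams.
The inhomogeneous $t$-PushTASEP and Macdonald polynomials at $q=1$.
\emph{Ann. Inst. Henri Poincar\'e D}, 2025. arXiv:2403.10485.

\bibitem[ANP23]{ANP23}
A.~Aggarwal, M.~Nicoletti, and L.~Petrov.
Colored interacting particle systems on the ring: Stationary measures from
Yang--Baxter equation. arXiv:2309.11865, 2023.

\bibitem[BDW26]{BDW26}
H.~Ben Dali and L.~Williams.
A probabilistic interpretation for interpolation Macdonald polynomials.
arXiv:2602.13492, 2026.

\bibitem[Buf20]{Buf20}
A.~Bufetov.
Interacting particle systems and random walks on Hecke algebras.
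arXiv:2003.02730, 2020.

\bibitem[Can17]{Can17}
L.~Cantini.
Asymmetric simple exclusion process with open boundaries and Koornwinder
polynomials. \emph{Ann. Henri Poincar\'e}, 18(4):1121--1151, 2017.

\bibitem[CdGW15]{CdGW15}
L.~Cantini, J.~de Gier, and M.~Wheeler.
Matrix product formula for Macdonald polynomials.
\emph{J. Phys. A}, 48(38):384001, 2015.

\bibitem[CGdGW16]{CGdGW16}
L.~Cantini, A.~Garbali, J.~de Gier, and M.~Wheeler.
Koornwinder polynomials and the stationary multi-species asymmetric exclusion
process with open boundaries. \emph{J. Phys. A}, 49(44):444002, 2016.

\bibitem[CMW22]{CMW22}
S.~Corteel, O.~Mandelshtam, and L.~Williams.
From multiline queues to Macdonald polynomials via the exclusion process.
\emph{Amer. J. Math.}, 144(2):395--436, 2022.

\bibitem[CMW23]{CMW23}
S.~Corteel, O.~Mandelshtam, and L.~Williams.
Rhombic staircase tableaux and Koornwinder polynomials.
arXiv:2312.17469, 2023.

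\bibitem[Def24]{Def24}
C.~Defant.
Random combinatorial billiards and stoned exclusion processes.
arXiv:2406.07858, 2024.

\bibitem[Lam15]{Lam15}
T.~Lam.
The shape of a random affine Weyl group element and random core partitions.
\emph{Ann. Probab.}, 43(4):1643--1662, 2015.

\bibitem[Mac00]{Mac00}
I.~G. Macdonald.
Orthogonal polynomials associated with root systems.
\emph{S\'em. Lothar. Combin.}, 45:Art. B45a, 2000.

\bibitem[Mac03]{Mac03}
I.~G. Macdonald.
\emph{Affine Hecke algebras and orthogonal polynomials}.
Cambridge Tracts in Mathematics 157, Cambridge University Press, 2003.

\bibitem[OS18]{OS18}
D.~Orr and M.~Shimozono.
Specializations of nonsymmetric Macdonald--Koornwinder polynomials.
\emph{J. Algebraic Combin.}, 47(1):91--127, 2018.

\bibitem[RY11]{RY11}
A.~Ram and M.~Yip.
A combinatorial formula for Macdonald polynomials.
\emph{Adv. Math.}, 226(1):309--331, 2011.

\bibitem[Sah99]{Sah99}
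S.~Sahi.
Nonsymmetric Koornwinder polynomials and duality.
\emph{Ann. of Math.}, 150(1):267--282, 1999.

\end{thebibliography}
\end{document}
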